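\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}
\newcommand{\powerset}{\mathcal{P}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On forcing universal Baireness without generic absoluteness}
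\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.~Feng, M.~Magidor, and W.H.~Woodin showed that if every $\bfSigma^1_2$ set is universally Baire then $\bfSigma^1_3$ generic absoluteness holds. We show that this implication fails at every higher odd level: for odd $m\ge 3$ it is consistent, relative to large cardinals, that projective determinacy holds, every $\bfSigma^1_m$ set is universally Baire, and collapsing $\omega_1$ changes the truth value of a $\Sigma^1_{m+1}$ sentence. At the even levels the implication follows from projective determinacy.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that universal Baireness at one level of the projective hierarchy need not bring with it generic absoluteness at the next. We first recall the two notions and the known connections between them. \emph{One-step $\bfSigma^1_m$ generic absoluteness} is the assertion that no set forcing changes the truth value of a $\Sigma^1_m$ statement about reals of $V$. The \emph{two-step} principle is the assertion that the one-step principle holds in all set-generic extensions. A set of reals is \emph{universally Baire} if it and its complement can be represented by trees that still project to complements after any prescribed forcing.

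The usual route to generic absoluteness goes through such trees. For example, starting from $n$ strong cardinals, Woodin obtained trees for the $\bfSigma^1_{n+2}$ sets in a Levy collapse and deduced two-step $\bfSigma^1_{n+3}$ generic absoluteness there (see Steel \cite[Section 4]{SteDMT}). Wilson \cite{Wil} reduced the size of the collapse, showing in particular that for a single strong cardinal $\kappa$ it suffices to collapse $\kappa^+$. The trees in these arguments have an extra property: in generic extensions they project to the sets defined there by the original formulas. Universal Baireness is a property of sets rather than formulas, and makes no such demand.

Feng, Magidor, and Woodin \cite[Section 3]{FMW} showed that at the bottom of the hierarchy this distinction does not matter. Every $\bfDelta^1_2$ set is universally Baire if and only if one-step $\bfSigma^1_3$ generic absoluteness holds. Every $\bfSigma^1_2$ set is universally Baire if and only if every set has a sharp, which by results of Martin--Solovay and Woodin is equivalent to two-step $\bfSigma^1_3$ generic absoluteness. They asked how the two notions are related higher in the projective hierarchy (see also Asper\'o and Schindler \cite[Section 2]{AspSch}). We will show that both equivalences fail at the very next level. Our hypothesis is the following consequence of a proper class of Woodin cardinals:
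\begin{itemize}
\item[($\ast$)] For every $n<\omega$ and every set of ordinals $a$, the mouse $M_n^\sharp(a)$ exists and is fully iterable.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(\ast)$ and CH, and let $m\ge3$ be odd. There are a transitive model $N$ of ZFC containing all reals and a poset $\mathbb{P}$, $\sigma$-distributive in $N$, such that the following statements hold in every generic extension of $N$ by $\mathbb{P}$.
\begin{enumerate}
\item Every projective set is determined.
\item Every $\bfSigma^1_m$ set is universally Baire.
\item Some $\Sigma^1_{m+1}$ sentence without parameters is false, but is forced by $\Col(\omega,\omega_1)$.
\end{enumerate}
\end{theorem}

Since CH can be obtained by small forcing, the conjunction of these three statements is consistent relative to a proper class of Woodin cardinals.

\begin{remark}
The case $m=3$ shows that universal Baireness of all $\bfSigma^1_3$ sets does not imply even the lightface one-step form of $\Sigma^1_4$ generic absoluteness. The implication from universal Baireness at level $m$ to absoluteness at level $m+1$ is stated for all $m$ in \cite[Lemma 2.9]{Str}. The argument given there assumes that the trees have the extra property described above, and Theorem \ref{thm:main} shows that this assumption cannot be dropped.
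\end{remark}

Theorem \ref{thm:main} is optimal in two respects: $m$ cannot be even, and $\bfSigma^1_m$ cannot be replaced by $\bfDelta^1_{m+1}$. This follows from a short uniformization argument, for which we claim no novelty.

\begin{theorem}\label{thm:positive}
Assume projective determinacy and let $m\ge2$. Suppose either that $m$ is even and every $\bfSigma^1_m$ set is universally Baire, or that $m$ is odd and every $\bfDelta^1_{m+1}$ set is universally Baire. Then two-step $\bfSigma^1_{m+1}$ generic absoluteness holds.
\end{theorem}

So for $m\ge 2$, granting the consistency of our hypothesis, projective determinacy yields the implication at level $m$ exactly when $m$ is even. We do not settle the problem for the projective hierarchy as a whole. By Theorem \ref{thm:positive}, a counterexample would have to violate projective determinacy.

\begin{question}[Feng, Magidor, and Woodin]
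If every projective set is universally Baire, must projective generic absoluteness hold?
\end{question}

Section \ref{sec:prelim} lists the results about trees and mice that we will quote. Section \ref{sec:main}, which assumes familiarity with basic fine structure, contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:positive} contains the proof of Theorem \ref{thm:positive}.

\section{Trees and mice}\label{sec:prelim}

Reals are elements of $\omega^\omega$, and $p[T]$ denotes the projection of a tree $T$ on $\omega\times\Ord$. A set of reals $A$ is universally Baire if for arbitrarily large cardinals $\lambda$ there are trees $T$ and $\tilde T$ such that $A=p[T]$ and $\Col(\omega,\lambda)$ forces $p[\tilde T]=\omega^\omega\setminus p[T]$. In a generic extension $V[g]$, the \emph{canonical extension} of $A$ is $p[T]^{V[g]}$ for any such pair with $\lambda$ large enough. Universal Baireness is preserved by complements and continuous preimages.

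Our premice are built over sets of ordinals and use Jensen indexing; see Zeman \cite{Zem} or Steel \cite{SteBook}. Results proved with Mitchell--Steel indexing carry over by the translation of Fuchs \cite{Fuc}. We write $M|\alpha$ for the level of $M$ of height $\alpha$, and $M\|\alpha$ for that level without its top extender. If $E$ is a total extender on the sequence of $M$ with critical point $\kappa$ and ultrapower map $j_E$, then
\[ j_E(M|\kappa^{+M})=M\|\lh(E)=\Ult(M,E)|\lh(E), \]
and $j_E(\kappa)$ is the largest cardinal of this structure. An ordinal $\beta$ is a \emph{cutpoint} of $M$ if no extender $E$ on its sequence satisfies $\crit(E)\le\beta<\lh(E)$. A \emph{mouse} is a premouse that is iterable for countable stacks of normal trees of set length. Embeddings between premice are allowed to move the set over which they are built.

For the first two parts of the following fact see Steel \cite[Sections 3 and 4]{SteOutline}. The third is the weak Dodd--Jensen lemma of Neeman and Steel \cite{NeeSte}. The fourth is the initial segment condition \cite{MitSte,SSZ,Fuc}.

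\begin{fact}\label{fact:mice}\leavevmode
\begin{enumerate}[\upshape (a)]
\item A premouse that embeds into a mouse, elementarily or by a weak $k$-embedding, is a mouse (of the corresponding degree).
\item Two $k$-sound mice over the same set can be coiterated so that the main branch of one side does not drop and leads to an initial segment of the last model of the other side. If they have the same level of height $\beta$, and $\beta$ is a cutpoint of both, then all critical points used exceed $\beta$. In that case neither side acquires new subsets of $\beta$, and nondropping branch embeddings are the identity up to the cardinal successor of $\beta$.
\item Every countable mouse $P\models\mathrm{ZFC}$ has an iteration strategy with the following property. If $P$ embeds elementarily into an initial segment $S'$ of an iterate $S$ by this strategy, then $S'=S$ and the branch from $P$ to $S$ does not drop.
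\item Let $E$ be on the sequence of a mouse $M$ and let $\gamma>\crit(E)$ be a cardinal of $M|\lh(E)$. Either $E\restriction\gamma$ generates $E$, or the extender it generates is on the sequence of $M$, with length strictly between $\gamma$ and $\gamma^{+M|\lh(E)}$.
\end{enumerate}
\end{fact}

Part (d) has the following consequence.
\begin{itemize}
\item[(e)] If $\nu$ is a limit cardinal of a mouse $M$, and a proper initial segment of $M$ has top extender $E$ with $\mu=\crit(E)<\nu\le\lh(E)$, then the lengths of the extenders of $M$ with critical point $\mu$ are cofinal in $\nu$.
\end{itemize}
Indeed, $M|\lh(E)$ does not project below $\nu$, so $E$ is not generated by $E\restriction\gamma$ for any $\gamma<\nu$.

Recall that $M_n^\sharp(a)$ is the least sound mouse over $a$ that is not $n$-small, and that iterating its top extender out of the universe leaves a proper class mouse $M_n(a)$ with $n$ Woodin cardinals. Their Woodinness is witnessed by extenders on the sequence. A transitive structure that embeds elementarily into $M_n^\sharp(a)$ is equal to $M_n^\sharp(\bar a)$, where $\bar a$ is the preimage of $a$. The next fact is due to Woodin and Steel; see Steel \cite{StePWO} and M\"uller, Schindler, and Woodin \cite[Section 1.3]{MSW}.

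\begin{fact}\label{fact:Mn}
Assume $(\ast)$, let $n$ be odd, and let $a$ be a bounded subset of $\omega_1$.
\begin{enumerate}[\upshape (a)]
\item Let $Q$ be a nondropping iterate of $M_n(a)$ by a finite tree, with least Woodin cardinal $\delta$. Let $g\in V$ be $Q$-generic for a poset in $Q|\delta$. A $\Sigma^1_{n+2}$ statement about a real of $Q[g]$ is true if and only if $\Col(\omega,\delta)$ forces it over $Q[g]$.
\item There is a $\Sigma^1_{n+2}$ formula $\chi$ such that for every real $x$, the statement $\chi(x)$ is true in $V$ and false in $M_n(x)$.
\end{enumerate}
\end{fact}

In (b) one may let $\chi(x)$ say that some countable $\Pi^1_{n+1}$-iterable premouse over $x$ is not $n$-small. We also use two consequences of the theorems of Martin--Solovay and Martin--Steel (see \cite{MarSte,SteDMT,MSW}). First, $(\ast)$ implies projective determinacy. Second, if above the size of a poset there are $k$ Woodin cardinals and then a measurable cardinal, the poset does not change the truth value of any $\bfSigma^1_{k+3}$ statement.

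\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $m=n+2$, and let $\varphi$ be a $\Sigma^1_m$ formula defining a complete $\bfSigma^1_m$ set $A$. By CH we may fix an unbounded set $a\subset\omega_1$ with $\HC\subset L_{\omega_1}[a]$. Let $M=M_n(a)$ and let $\delta$ be its least Woodin cardinal.

Let $\kappa$ be least such that the lengths of the extenders of $M$ with critical point $\kappa$ are cofinal in $\delta$. We write $\kappa^+$ for $\kappa^{+M}$ and put $Z=M|\kappa^+$, so that the universe of $Z$ is $H(\kappa^+)^M$. By a \emph{$\kappa$-extender} we mean an extender on the sequence with critical point $\kappa$ and length greater than $\kappa^+$. Such extenders are total on $M$.

Let $\Omega>\kappa^+$ be least such that $M\|\Omega$ satisfies ZFC, in the language of premice, and has $\kappa$-extenders of arbitrarily large length. Then $\Omega\le\delta$, and the model of the theorem is
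\[ N=M|\Omega. \]

Let $t\in Z$ be the function that assigns to each infinite $\alpha<\kappa$ the set of all pairs $(p,\dot x)$ such that $p\in\Col(\omega,\alpha)$, $\dot x\in M$ is a nice $\Col(\omega,\alpha)$-name for a real, and over $M$ the condition $p$ forces ``$\Col(\omega,\delta)$ forces $\varphi(\dot x)$.''

\begin{definition}
A triple $(\lambda,E,\theta)$ is \emph{suitable} if $\lambda\ge\kappa^+$ and $\theta$ are regular cardinals of $N$, and $E$ is a $\kappa$-extender with $\lambda^{+N}<\lh(E)<\theta$. For such a triple we put $\dot A=j_E(t)(\lambda)$.

Let $X\prec N|\theta$ be countable with $\lambda,E,t\in X$, and let $\sigma:P\to X$ be the inverse of its transitive collapse. We call $X$ \emph{correct} for the triple if for every $P$-generic filter $g\subset\Col(\omega,\sigma^{-1}(\lambda))$ and every nice name $\dot x\in P$ for a real,
\[ \dot x_g\in A\iff(\exists p\in g)\ (p,\dot x)\in\sigma^{-1}(\dot A). \]
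\end{definition}

Because $\HC\subset N$, correctness is definable in $N$. The heart of the matter is that correctness can be guaranteed by the intersection of $X$ with $Z$ alone.

\begin{lemma}\label{lem:stationary}
In $N$, let $S$ be the set of all countable $s\subset Z$ such that for every suitable triple $(\lambda,E,\theta)$, every countable $X\prec N|\theta$ with $\lambda,E,t\in X$ and $X\cap Z=s$ is correct. Then $N$ satisfies that $S$ is stationary in $[Z]^\omega$.
\end{lemma}

\begin{remark}
In the theorems of Woodin and Wilson mentioned in the introduction, the information attached to a strong cardinal is made countable. Here we must not add reals, so we give $Z$ cardinality $\omega_1$ and arrange that club many of its countable pieces suffice. The members of $S$ are similar to the condensing sets of Sargsyan \cite{Sar}. The passage from a club of correct hulls to a pair of trees is standard; see \cite{FMW} and \cite[Section 4]{SteDMT}.
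\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main} from Lemma \ref{lem:stationary}]
In $N$, let $\mathbb{P}$ be the usual poset for shooting a club through $S$. Its conditions are the increasing continuous sequences of members of $S$ of countable successor length, ordered by end-extension. It has size $\kappa^+$, and it adds no $\omega$-sequences because $S$ is stationary. Let $W$ be a generic extension of $N$ by $\mathbb{P}$. In $W$ the set $S$ contains a club, so there is a function $f:[Z]^{<\omega}\to Z$ in $W$ such that every countable subset of $Z$ in $W$ that is closed under $f$ belongs to $S$. Since $W$ and $V$ have the same reals, statement (1) holds in $W$ and $\varphi$ defines $A$ in $W$.

For (2) it suffices to show that $A$ is universally Baire in $W$. Let $\lambda\ge\kappa^+$ be regular in $N$, and extend it to a suitable triple $(\lambda,E,\theta)$. In $W$, let $T$ be the tree of attempts to build a real $x$ together with the following objects:
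\begin{itemize}
\item an enumeration of a countable $X\prec N|\theta$ such that $\lambda,E,t\in X$ and $X\cap Z$ is closed under $f$;
\item a nice $\Col(\omega,\lambda)$-name $\dot x\in X$ for a real;
\item a decreasing sequence $(p_i:i<\omega)$ in $X\cap\Col(\omega,\lambda)$ that meets every dense open set in $X$, interprets $\dot x$ as $x$, and satisfies $(p_0,\dot x)\in\dot A$.
\end{itemize}
Define $\tilde T$ in the same way, replacing the last requirement by ``there is no $q\le p_0$ with $(q,\dot x)\in\dot A$.''

A set $X$ given by a branch in $W$ belongs to $N$, and $X\cap Z\in S$, so $X$ is correct. As $\dot A$ is closed under strengthening of conditions, $W$ satisfies $p[T]\subset A$ and $p[\tilde T]\cap A=\emptyset$. By absoluteness of wellfoundedness, the two projections remain disjoint in all generic extensions of $W$.

Now let $g\subset\Col(\omega,\lambda)$ be $W$-generic and let $x$ be a real of $W[g]$. Since $|\mathbb{P}|^N\le\lambda$, we have $W[g]=N[g']$ for some $N$-generic $g'\subset\Col(\omega,\lambda)$, so $x=\dot x_{g'}$ for a nice name $\dot x\in N|\theta$. By density, some $p_0\in g'$ meets the last requirement of $T$ or of $\tilde T$. In a further extension in which $\theta$ is countable, $X=N|\theta$ and $g'$ yield a branch of that tree with first coordinate $x$. By absoluteness again, $x\in p[T]\cup p[\tilde T]$ in $W[g]$, and also in $W$ if $x\in W$. So $A=p[T]$ in $W$, and the trees project to complements in $W[g]$.

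For (3), take $\chi$ as in Fact \ref{fact:Mn}(b). The $\Sigma^1_{m+1}$ sentence $\exists x\,\neg\chi(x)$ is false in $W$. We claim that $M$ satisfies the following statement:
\begin{itemize}
\item[($\dagger$)] For every poset $\mathbb{Q}$ smaller than the least Woodin cardinal, $\Col(\omega,\sup a)\times\mathbb{Q}$ forces $\exists x\,\neg\chi(x)$.
\end{itemize}
By taking a countable hull of $M_n^\sharp(a)$, it suffices to prove the corresponding statement for $M_n(\bar a)$ where $\bar a$ is a bounded subset of $\omega_1$. Let $g\in V$ be generic over $M_n(\bar a)$ for $\Col(\omega,\sup\bar a)$. Then $M_n(\bar a)[g]$ has the same universe as $M_n(x)$ for a real $x$ coding $(\bar a,g)$, so it satisfies $\neg\chi(x)$. Above the size of $\mathbb{Q}$ it has $n-1$ Woodin cardinals and then a measurable cardinal, so $\neg\chi(x)$ is preserved by $\mathbb{Q}$. This proves ($\dagger$).

Let $E$ be a $\kappa$-extender of $N$ with $\lh(E)>\kappa^{++N}$. Then $\Ult(M,E)$ satisfies ($\dagger$) and has the same subsets of $Z$ as $N$. In particular it contains $\mathbb{P}$, and it has the same dense sets and nice names for reals for $\Col(\omega,\omega_1)\times\mathbb{P}$ as $N$ does. So this product forces $\exists x\,\neg\chi(x)$ over $N$, which gives (3).
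\end{proof}

We will obtain Lemma \ref{lem:stationary} from a condensation lemma. Consider an elementary embedding of a countable mouse $M_n^\sharp(\bar a)$ into $M_n^\sharp(a)$. Put $\bar M=M_n(\bar a)$, and let $\bar\kappa$, $\bar Z$, $\bar N$, and $\bar t$ be the preimages of $\kappa$, $Z$, $N$, and $t$. They are defined in $\bar M$ just as $\kappa$, $Z$, $N$, and $t$ are defined in $M$.

\begin{lemma}\label{lem:condensation}
Let $\pi:\bar N\to N$ be any elementary embedding in $M$ with $\pi(\bar\kappa)=\kappa$. Let $\theta>\kappa^+$ be a regular cardinal of $N$, and let $\sigma:P\to N|\theta$ be an elementary embedding in $M$ such that $P$ is countable and transitive and
\[ \ran(\sigma)\cap Z=\ran(\pi)\cap Z. \]
Then $P|\lh(F)$ is an initial segment of $\bar N$ for every $\bar\kappa$-extender $F$ of $P$.
\end{lemma}

Note that under these hypotheses $\sigma^{-1}(Z)=\bar Z$ and $\sigma\restriction\bar Z=\pi\restriction\bar Z$, because both maps invert the transitive collapse of the same subset of $Z$.

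\begin{proof}[Proof of Lemma \ref{lem:stationary} from Lemma \ref{lem:condensation}]
Let $f:[Z]^{<\omega}\to Z$ be in $N$. Choose the embedding of $M_n^\sharp(\bar a)$ into $M_n^\sharp(a)$ so that $f$ has a preimage $\bar f$. It restricts to an elementary embedding of $\bar N$ into $N$ sending $(\bar\kappa,\bar t,\bar f)$ to $(\kappa,t,f)$. Since $N\in M$ and $\bar N$ is countable in $M$, absoluteness of wellfoundedness gives an embedding $\pi\in M$ with the same properties. The set $s=\ran(\pi)\cap Z$ is closed under $f$. It belongs to $Z$ and is countable there. We show that $s\in S$.

Let $(\lambda,E,\theta)$ be suitable, and let $X\in N$ be a countable elementary substructure of $N|\theta$ with $\lambda,E,t\in X$ and $X\cap Z=s$. Let $\sigma:P\to X$ invert the transitive collapse, and let $(\bar\lambda,F)=\sigma^{-1}(\lambda,E)$. By Lemma \ref{lem:condensation}, $F$ is a total extender on the sequence of $\bar M$, so $Q=\Ult(\bar M,F)$ is a nondropping iterate of $\bar M$. It agrees with $P$ below $\lh(F)$, which is a cardinal of $Q$ greater than $\bar\lambda^{+P}$. Hence $P$ and $Q$ have the same generic filters and nice names for reals for $\Col(\omega,\bar\lambda)$. Moreover $\sigma^{-1}(\dot A)=j_F(\bar t)(\bar\lambda)$, and $j_F(\bar t)$ is defined in $Q$ as $t$ is in $M$. So $X$ is correct by Fact \ref{fact:Mn}(a).
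\end{proof}

Before proving Lemma \ref{lem:condensation} we record what the minimality of $\kappa$ and $\Omega$ gives us. For a $\kappa$-extender $E$, let $\beta(E)$ be the supremum of $\kappa^+$ and the lengths of the $\kappa$-extenders preceding $E$.

\begin{lemma}\label{lem:structure}
Let $E$ be a $\kappa$-extender of $N$, let $M'=\Ult(M,E)$, and let $\beta=\beta(E)$.
\begin{enumerate}
\item For each $\mu<\kappa$, the lengths of the extenders of $M$ with critical point $\mu$ are bounded below $\kappa$.
\item The ordinal $\beta$ is less than $j_E(\kappa)$ and is a cutpoint of $M'$. The level $M'|\beta$ is passive unless $\beta$ is the length of a $\kappa$-extender preceding $E$.
\item The extender $E$ is generated by $E\restriction\beta^{+M'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails for $\mu$, then by (e) these lengths are cofinal in $\kappa$. Applying $\kappa$-extenders and using coherence, we see that they are cofinal in $\delta$. This contradicts the choice of $\kappa$.

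By (1) and elementarity, for each $\mu<j_E(\kappa)$ the lengths of the extenders of $M'$ with critical point $\mu$ are bounded below $j_E(\kappa)$. As $M'$ agrees with $M$ below $\lh(E)$, this gives $\beta<j_E(\kappa)$. It also shows that any extender $E'$ of $M'$ with $\mu=\crit(E')\le\beta\le\lh(E')$ precedes $E$ on the sequence of $M$. For (2) it suffices to show that $\mu=\kappa$, since then $E'$ is a $\kappa$-extender of length $\beta$.

We have $\mu\ge\kappa$ by (1). Suppose that $\mu>\kappa$. Since $\mu$ is inaccessible in $M|\lh(E')$, we have $\mu>\kappa^+$ and $M\|\mu\models\mathrm{ZFC}$. Since $\mu\le\beta$, either the lengths of the $\kappa$-extenders are cofinal in $\mu$, or one of them lies in the interval $[\mu,\lh(E'))$. The second alternative implies the first, by (e) applied in $M|\lh(E')$. But $\mu<\Omega$, contradicting the choice of $\Omega$.

If (3) failed, Fact \ref{fact:mice}(d) would give a $\kappa$-extender preceding $E$ of length greater than $\beta$.
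\end{proof}

\begin{remark}
The difficulty in Lemma \ref{lem:condensation} is that $\pi$ was obtained by absoluteness, and need not extend to an embedding of $\bar M$. We must therefore match the extenders of $P$ with those of $\bar N$ one at a time. Given a pair of candidates, we use the Dodd--Jensen lemma to show that their ultrapowers have the same subsets of a cutpoint. We then lift both along $\pi$, as in proofs of the covering lemma, to extenders over a single sound level of $M$. There the uniqueness of the core embedding forces them to agree.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:condensation}]
We argue by induction on $\lh(F)$. Let $\beta=\beta(F)$, computed in $P$. By the induction hypothesis, the $\bar\kappa$-extenders preceding $F$ in $P$ form an initial segment of the list of $\bar\kappa$-extenders of $\bar N$, and $P\|\beta=\bar N\|\beta$. They do not exhaust that list. Otherwise $P\|\beta=\bar N$, so $\sigma(\beta)<\Omega$ would have the property defining $\Omega$. Let $G$ be the next $\bar\kappa$-extender of $\bar N$. Then $\beta(G)=\beta$, and we must show that $P|\lh(F)=\bar N|\lh(G)$.

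Both $F$ and $G$ are extenders over $\bar N$. Put $\sigma_F=\sigma$ and $\sigma_G=\pi$. For $D\in\{F,G\}$, let $E_D=\sigma_D(D)$ and let $j_D:\bar N\to R_D=\Ult(\bar N,D)$ be the ultrapower map. Because $\sigma_D$ agrees with $\pi$ on $\bar Z$, the formula
\[ \tau_D\bigl(j_D(f)(b)\bigr)=j_{E_D}(\pi(f))(\sigma_D(b)) \]
defines an elementary embedding $\tau_D:R_D\to j_{E_D}(N)$ with $\tau_D\circ j_D=j_{E_D}\circ\pi$. It agrees with $\sigma_D$ on $j_D(\bar Z)$, and so it agrees with $\pi$ on $\bar Z$. In particular $R_D$ is a mouse. By Lemma \ref{lem:structure}(2) and elementarity, $\beta<j_D(\bar\kappa)$, the ordinal $\beta$ is a cutpoint of $R_D$, and $R_F|\beta=R_G|\beta$.

\begin{claim}\label{claim:powerset}
$\powerset(\beta)\cap R_F=\powerset(\beta)\cap R_G$.
\end{claim}

\begin{proof}
Fix a strategy for $\bar N$ as in Fact \ref{fact:mice}(c). Compare $R_F$ with $R_G$, using the tail of this strategy for $R_G$, and let $S_F$ and $S_G$ be the last models. If the branch to $S_F$ does not drop and $S_F\unlhd S_G$, then $\bar N$ embeds elementarily into $S_F$, so $S_F=S_G$ and the branch to $S_G$ does not drop. Thus in every case $S_G\unlhd S_F$ and the branch to $S_G$ does not drop. By Fact \ref{fact:mice}(b),
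\[ \powerset(\beta)\cap R_G=\powerset(\beta)\cap S_G\subset\powerset(\beta)\cap S_F\subset R_F. \]

For the other inclusion, let $Q=\Ult_0(M_n^\sharp(\bar a),G)$. It agrees with $R_G$ below their common cardinal $\lh(G)$. By Lemma \ref{lem:structure}(1) and elementarity, no extender of $Q$ has critical point less than $j_G(\bar\kappa)$ and length at least $j_G(\bar\kappa)$. So $\beta$ is a cutpoint of $Q$. Compare $R_F$ with $Q$. All iterates of $R_F$ are $n$-small, and no nondropping iterate of $Q$ is. Hence a nondropping iterate of $R_F$ is an initial segment of an iterate of $Q$, and
\[ \powerset(\beta)\cap R_F\subset\powerset(\beta)\cap Q=\powerset(\beta)\cap R_G. \qedhere \]
\end{proof}

It follows that $R_F$ and $R_G$ compute the same cardinal successor $\gamma$ of $\beta$. They also have the same functions from $\bar\kappa$ into $\gamma$, and from $\bar\kappa$ into $R_F|\beta$, since such functions are coded by subsets of $\beta$.

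We now lift along $\pi$. For $D\in\{F,G\}$ let
\[ Y_D=\{\tau_D(f)(\alpha): f\in R_D,\ \dom(f)=\bar\kappa,\ \alpha<\kappa\}. \]
This is an elementary substructure of $j_{E_D}(N)$ containing $\kappa\cup\ran(\tau_D)$. Let $c_D:Y_D\to R_D^*$ be its transitive collapse and let $h_D=c_D\circ\tau_D$. For any formula $\psi$, the statement $\psi(\tau_D(f_1)(\alpha_1),\dots,\tau_D(f_r)(\alpha_r))$ holds in $Y_D$ if and only if
\[ (\alpha_1,\dots,\alpha_r)\in\pi\bigl(\{\vec\xi\in\bar\kappa^r: R_D\models\psi(f_1(\xi_1),\dots,f_r(\xi_r))\}\bigr). \]
When the $f_i$ map into $(\gamma,<)$ or into $R_F|\beta$, and $\psi$ expresses an atomic relation of that structure, this condition does not depend on $D$. Therefore $h_F$ and $h_G$ have a common restriction $h$ to $\gamma$, and
\[ R_F^*|\beta^*=R_G^*|\beta^*,\qquad\text{where }\beta^*=h(\beta). \]
By elementarity $\beta^*$ is a cutpoint of $R_D^*$, and the values of $h$ lie below its cardinal successor in $R_D^*$.

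Let $\eta=\sup(\ran(\pi)\cap\kappa^+)$. Since $\pi\in M$ we have $\eta<\kappa^+$. Each proper level of $\bar Z$ has size at most $\bar\kappa$ in $\bar Z$, and each function from $\bar\kappa$ to $\bar Z$ in $R_D$ belongs to $\bar Z$. Hence
\[ Y_D\cap Z=M\|\eta. \]
Call this structure $Z^*$. It is elementary in $Z$, so its largest cardinal is $\kappa$, and $M|\eta$ is passive by Lemma \ref{lem:structure}(1). Note that $\powerset(\kappa)\cap R_D^*=\powerset(\kappa)\cap Z^*$.

For $f\in\bar Z$ with domain $\bar\kappa$ and $\alpha<\kappa$ we have $j_{E_D}(\pi(f)(\alpha))=\tau_D(j_D(f)\restriction\bar\kappa)(\alpha)$. So $j_{E_D}$ maps $Z^*$ into $Y_D$, and we obtain an elementary embedding
\[ e_D=c_D\circ j_{E_D}\restriction Z^*:Z^*\to h_D(j_D(\bar Z)) \]
with critical point $\kappa$ such that
\begin{equation}\label{eq:commute}
e_D\circ\pi\restriction\bar Z=h_D\circ j_D\restriction\bar Z.
\end{equation}
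Let $D^*$ be the $(\kappa,e_D(\kappa))$-extender over $Z^*$ derived from $e_D$. It belongs to $M$, because $\pi$ and $\sigma$ do.

Let $J$ be the first level of $M$ of height at least $\eta$ that projects to $\kappa$, and let $k$ be such that $\rho_{k+1}(J)=\kappa<\rho_k(J)$. Then $J$ is sound and $J|\kappa^{+J}=Z^*$. So we may form the fine ultrapowers
\[ i_D:J\to U_D=\Ult_k(J,D^*). \]
Let $q$ be the standard parameter $p_{k+1}(J)$, and let $w\subset\kappa$ code the $r\Sigma_{k+1}$ theory of $\kappa\cup\{q\}$ in $J$. Thus $w\notin Z^*$.

\begin{claim}\label{claim:core}
For $D\in\{F,G\}$, the structure $U_D$ is a $k$-sound mouse that agrees with $R_D^*$ below $e_D(\kappa)$ and has $\beta^*$ as a cutpoint. Its $(k+1)$st core is $J$, with core embedding $i_D$, and $w\notin U_D$.
\end{claim}

\begin{proof}
The map $[b,f]\mapsto j_{E_D}(f)(c_D^{-1}(b))$ is a weak $k$-embedding of $U_D$ into $j_{E_D}(J)$, so $U_D$ is a $k$-sound mouse. Since $\kappa<\rho_k(J)$, every function into $J|\kappa$ used in the ultrapower belongs to $Z^*$. Hence $U_D$ agrees with $R_D^*$ below their common cardinal $i_D(\kappa)=e_D(\kappa)$, and
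\begin{equation}\label{eq:agree}
i_D(B)=e_D(B)\quad\text{for all }B\in\powerset([\kappa]^{<\omega})\cap Z^*.
\end{equation}
By Lemma \ref{lem:structure}(1), no extender of $J$ has critical point less than $\kappa$ and length at least $\kappa$. The same is then true of $U_D$ and $i_D(\kappa)$, so $\beta^*$ is a cutpoint of $U_D$. The agreement with $R_D^*$ also gives $\powerset(\kappa)\cap U_D\subset Z^*$, so $w\notin U_D$.

The set $w$ codes the $r\Sigma_{k+1}$ theory of $\kappa\cup\{i_D(q)\}$ in $U_D$, so $\rho_{k+1}(U_D)\le\kappa$. Equality holds because $U_D$ belongs to $M$ and contains every bounded subset of $\kappa$ in $M$. The map $i_D$ sends solidity witnesses for $q$ to generalized solidity witnesses for $i_D(q)$, so $i_D(q)=p_{k+1}(U_D)$. As $J$ is sound, the $r\Sigma_{k+1}$ hull of $\kappa\cup\{i_D(q)\}$ in $U_D$ is the range of $i_D$.
\end{proof}

\begin{claim}\label{claim:equal}
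$F\restriction\gamma=G\restriction\gamma$.
\end{claim}

\begin{proof}
Compare $U_F$ with $U_G$ by $k$-maximal trees. All critical points used exceed $\beta^*$. The two sides play symmetric roles here, so assume that the main branch on the $F$ side does not drop and that its last model $U$ is an initial segment of the last model on the $G$ side. The branch embedding $\ell_F:U_F\to U$ preserves the $(k+1)$st projectum and standard parameter. So $U$ is $k$-sound, and its $(k+1)$st core is $J$, with core embedding $\ell_F\circ i_F$. This embedding moves $\kappa$, so $U$ is not $(k+1)$-sound. Therefore $U$ is the last model on the $G$ side as well.

Suppose that the main branch on the $G$ side drops, in model or in degree. Then the core $J$ of $U$ is the structure to which an extender is applied at the last drop. So $J$ is an initial segment of a model of the tree on $U_G$. It is a proper initial segment, because no model of that tree is sound. Hence $w$ belongs to that model and therefore to $U_G$, contradicting Claim \ref{claim:core}.

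So we also have a nondropping branch embedding $\ell_G:U_G\to U$, and
\[ \ell_F\circ i_F=\ell_G\circ i_G, \]
since both are the core embedding of $U$. Let $b\in[\gamma]^{<\omega}$ and let $B\subset[\bar\kappa]^{<\omega}$ be in $\bar Z$. The map $\ell_D$ fixes $h(b)$ by Fact \ref{fact:mice}(b). By \eqref{eq:commute} and \eqref{eq:agree},
\[ b\in j_D(B)\iff h(b)\in i_D(\pi(B))\iff h(b)\in\ell_D(i_D(\pi(B))). \]
The last condition does not depend on $D$.
\end{proof}

By Lemma \ref{lem:structure}(3) and elementarity, $F$ and $G$ are both generated by their restrictions to $\gamma$. So Claim \ref{claim:equal} shows that they give the same ultrapower of $\bar Z$, with the same ultrapower map. This means that $P|\lh(F)=\bar N|\lh(G)$, which finishes the induction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

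Call a projective formula \emph{faithful} if the set it defines is universally Baire and, in every generic extension, the formula defines the canonical extension of that set. Negations of faithful formulas are faithful, and $\Pi^1_1$ formulas are faithful by Shoenfield's construction. If all $\Pi^1_m$ formulas are faithful, then two-step $\bfSigma^1_{m+1}$ generic absoluteness holds. Indeed, given a generic extension and a further one, a $\Sigma^1_{m+1}$ statement about a real of the first is equivalent in both to the illfoundedness of one and the same tree.

\begin{lemma}\label{lem:faithful}
Let $\psi(x,y)$ be a faithful formula defining a set $B$, and let $u$ be a function uniformizing $B$. Suppose that for each $s\in\omega^{<\omega}$ the set
\[ A_s=\{x\in\dom(u):s\subset u(x)\} \]
is universally Baire. Then $\exists y\,\psi(x,y)$ is faithful.
\end{lemma}

\begin{proof}
The following statements hold in $V$.
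\begin{enumerate}[(i)]
\item There is no $(x,y)\in B$ with $x\notin A_\emptyset$.
\item For each $s$, there is no $x\in A_s$ such that $x\notin A_{s^\frown i}$ for all $i<\omega$.
\item There is no $(x,y)\notin B$ such that $x\in A_{y\restriction i}$ for all $i<\omega$.
\end{enumerate}
Given a poset, choose trees for these sets and their complements that remain complementing after forcing with it. Each of the statements says that a certain tree built from these is wellfounded, so each remains true of the canonical extensions. In the generic extension, (i) shows that the projection of $B$ is contained in $A_\emptyset$. Conversely, if $x\in A_\emptyset$ then (ii) gives a real $y$ with $x\in A_{y\restriction i}$ for all $i$, and $(x,y)\in B$ by (iii).
\end{proof}

Now assume the hypothesis of Theorem \ref{thm:positive}. We show by induction on $l\le m$ that all $\Sigma^1_l$ formulas are faithful. The case $l=1$ was noted above. Let $2\le l\le m$, and let $\psi(x,y)$ be a $\Pi^1_{l-1}$ formula defining a set $B$. By projective determinacy, $\Pi^1_r$ has the uniformization property for every odd $r$ (Moschovakis \cite[Section 6C]{Mos}).

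If $l$ is even, $B$ is uniformized by a function with $\Pi^1_{l-1}$ graph, and the sets $A_s$ are $\Sigma^1_l$. If $l$ is odd, $B$ is uniformized by a function with $\Pi^1_l$ graph. Its domain is $\Sigma^1_l$, so the sets $A_s$ are $\Delta^1_{l+1}$. In both cases they are universally Baire by hypothesis, and Lemma \ref{lem:faithful} shows that $\exists y\,\psi(x,y)$ is faithful. This proves Theorem \ref{thm:positive}.

\end{document}
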